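\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cwe}{cwe}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Runge's Theorem\\[1mm]
on the Invariants of the Clifford Groups}\\[1.5\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

Runge's theorem states that the genus-$m$ complete weight enumerators of the
binary self-dual codes of length $2k$ span the invariants of degree $2k$ of
the real Clifford group $\sC_m$, and that inequivalent codes give a basis once
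$m\ge k-1$. We derive it directly from the definition of $\sC_m$ as the
normalizer of an extraspecial group. To a nonzero invariant tensor we attach a
self-orthogonal code $D$. An average over the extraspecial group shows that
$|D|>2^{k-1}$, so that $D$ is self-dual, and the theorem follows. The proof
uses no generating set or structure theorem for $\sC_m$, no parabolic
invariants and no MacWilliams identity. The same average handles the complex
Clifford group and doubly-even codes.

\section{Introduction}

In 1970 Gleason \cite{Gle} showed that the weight enumerators of binary
self-dual codes span the ring of invariants of a dihedral group of order 16.
That group is the first of the Clifford groups $\sC_1,\sC_2,\ldots$ studied in
1961 by Bolt, Room and Wall \cite{BRW}. In 1996 Runge \cite{Run} used Siegel
modular forms to extend Gleason's result to every $\sC_m$, and to the complex
groups $\sX_m$ belonging to doubly-even codes.

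An algebraic proof was published in 2001 by Nebe, Rains and Sloane \cite{NRS}.
They obtain generators for $\sC_m$ from its quotient $O^+(2m,2)$ and check that
each generator fixes the weight enumerators. For the converse they construct
two bases for the invariants of a maximal parabolic subgroup. They then compute
the effect of a MacWilliams transform followed by parabolic averaging, and read
off the fixed space of this operator from its triangular form. The method was
extended to many other types of codes in their book \cite{Book}, and Bieker
\cite{Bie} adapted it to Weil representations. See also \cite{BOZ} for
conjugate invariants, and \cite{BM} for an analogue of the doubling method.

The same groups have been studied in quantum information theory. Gross, Nezami
and Walter \cite{GNW} described the commutant of the $t$-th tensor power of
$\sX_m$ for $m\ge t-1$. Bittel, Eisert, Leone, Mele and Oliviero \cite{BELMO}
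treated all $m$, by classifying sums of Pauli operators. Montealegre-Mora and
Gross \cite{MG} decomposed the tensor powers for $m\ge t$.

Our purpose is to prove Runge's theorem, in every genus and degree, without
describing any larger space of invariants along the way. Given a nonzero
invariant tensor, we choose a maximal set $D$ of binary words whose associated
quantum code is not orthogonal to the tensor. Maximality forces $D$ to be a
self-orthogonal code, and makes $|D|$ the mean of a certain function on the
extraspecial group. The binomial expansion of $(I+P)^{\otimes 2k}$ leads to a
lower bound for this mean, which shows that $D$ is self-dual
(Proposition~\ref{key}). The invariance of the weight enumerators is reduced to
the invariance of the inner product (Lemma~\ref{line}).

Several ingredients are borrowed. The spaces $T_D$ below are tensor powers of
the quantum codes of Calderbank, Shor and Steane \cite{CS}, \cite{Ste}. Their
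stability under the Clifford group is well known, and is central to
\cite{ZKGG}, \cite{GNW} and \cite{MG}. Sums like our $\Pi_v$ occur in
\cite{ZKGG}, and are called primitive Pauli monomials in \cite{BELMO}. Choosing
a maximal $D$ is analogous to the induction on isotropic subgroups that
M\"uller and Scheithauer \cite{MS} use for $SL_2(\mathbb{Z})$, where it is
combined with explicit formulas for the projection onto the invariants. The use
of full weight enumerators, and the argument for linear independence, come from
\cite{NRS}. What appears to be new is the count of $|D|$ in
Proposition~\ref{key}.

Sections 2 and 3 introduce the group and the weight enumerators, and Section 4
proves the real theorem (Theorem~\ref{real}, which is
\cite[Theorem 4.9]{NRS}). These three sections quote no results from the
literature. Section 5 proves the complex theorem (Theorem~\ref{complex}, which
contains \cite[Theorem 6.2]{NRS}).

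\section{The real Clifford group}

Let $m\ge1$, and let $V$ be the Euclidean space with orthonormal basis $x_u$,
$u\in\F_2^m$. For $a,b\in\F_2^m$ put
\[
X_a x_u=x_{u+a},\qquad Z_b x_u=(-1)^{b\cdot u}x_u .
\]
The extraspecial group and its diagonal subgroup are
\[
E=\{\pm X_aZ_b: a,b\in\F_2^m\},\qquad A=\{\pm Z_b: b\in\F_2^m\}.
\]
Since $Z_bX_a=(-1)^{a\cdot b}X_aZ_b$, any two elements of $E$ commute or
anticommute, and some pair anticommutes. Also
$(\pm X_aZ_b)^2=(-1)^{a\cdot b}I$. Thus half of the elements of $E\setminus A$
have square $-I$, and the other half have square $I$.

\begin{definition}
The real Clifford group is $\sC_m=\{g\in O(V): gEg^{-1}=E\}$.
\end{definition}

\begin{lemma}\label{elements}
Besides $E$, the group $\sC_m$ contains
\[
\tau_P=\frac{I+P}{\sqrt2}\quad(P\in E,\ P^2=-I),\qquad
d_{ij}=\diag\big((-1)^{u_iu_j}\big)\quad(1\le i,j\le m).
\]
\end{lemma}

\begin{proof}
If $P^2=-I$ then $P^{tr}=-P$, so $\tau_P$ is orthogonal. It conjugates $Q\in E$
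to $Q$ if $P$ and $Q$ commute, and to $PQ$ otherwise. The matrix $d_{ij}$
commutes with $A$. It conjugates $X_a$ into $X_aA$, because
$(u_i+a_i)(u_j+a_j)-u_iu_j$ is an affine function of $u$.
\end{proof}

\section{Weight enumerators as fixed vectors}

Let $N=2k$ and $T=V^{\otimes N}$, on which $g\in O(V)$ acts as $g^{\otimes N}$.
An orthonormal basis of $T$ consists of the tensors
$e_M=x_{M_1}\otimes\cdots\otimes x_{M_N}$, where $M$ is a binary $m\times N$
matrix with columns $M_1,\ldots,M_N$. We write $f_M$ for the coefficient of
$e_M$ in $f\in T$. Let $\pi$ be the equivariant linear map from $T$ to the
polynomials of degree $N$ given by $\pi(e_M)=x_{M_1}\cdots x_{M_N}$.

Let $C\le\F_2^N$ be a linear code. After identifying $\F_{2^m}$ with $\F_2^m$,
the words of $C(m)=C\otimes\F_{2^m}$ are the matrices with all rows in $C$.

\begin{definition}
The full and complete weight enumerators of $C(m)$ are
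\[
t_C=\sum_{M\in C(m)}e_M,\qquad \cwe(C(m))=\pi(t_C).
\]
\end{definition}

For $P\in E$ and $v\in\F_2^N$, let $P^v$ be the operator on $T$ that applies
$P$ to the factors where $v$ has a $1$, and $I$ to the others. For fixed $v$,
the map $P\mapsto P^v$ is an orthogonal representation of $E$. Explicitly,
\begin{equation}\label{action}
X_a^{v}e_M=e_{M+av^{tr}},\qquad
Z_b^{v}e_M=(-1)^{b\cdot Mv}e_M,\qquad
(-I)^v=(-1)^{\wt(v)} .
\end{equation}
If $P^2=\epsilon I$ and $PQ=\eta\,QP$, where $\epsilon,\eta=\pm1$, then working
factor by factor gives
\begin{equation}\label{signs}
P^vP^w=\epsilon^{\,v\cdot w}P^{v+w},\qquad
P^vQ^w=\eta^{\,v\cdot w}Q^wP^v .
\end{equation}

For any subset $D\subseteq\F_2^N$ define
\[
T_D=\{f\in T: P^vf=f \text{ for all } P\in E,\ v\in D\}.
\]
Conjugation by $g^{\otimes N}$ sends $P^v$ to $(gPg^{-1})^v$, so $\sC_m$
preserves each $T_D$.

\begin{lemma}\label{line}
If $C$ is self-dual then $T_C=\R t_C$, and $\sC_m$ fixes $t_C$.
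\end{lemma}

\begin{proof}
The words of $C$ have even weight. So by \eqref{action}, $f\in T_C$ if and only
if $f_M$ vanishes unless the rows of $M$ lie in $C^\perp=C$, and is unchanged
when a word of $C$ is added to a row. Hence $T_C=\R t_C$.

A given $g\in\sC_m$ therefore multiplies each $t_C$ by a sign. The sign is the
same for all self-dual codes of length $N$, since $g$ preserves the inner
products $\langle t_C,t_{C'}\rangle=|C\cap C'|^m\ne0$. For $C=\{00,11\}^k$ we
have $t_C=(\sum_u x_u\otimes x_u)^{\otimes k}$, which is fixed by all of
$O(V)$. So the sign is $+1$.
\end{proof}

\section{The invariants of $\sC_m$}

We shall use the fact that the mean of an orthogonal (or unitary)
representation of a finite group is the orthogonal projection onto its fixed
space.

\begin{lemma}\label{binomial}
If $D$ is a self-orthogonal code, $f\in T_D$, and $P\in E$ has square $-I$, then
\[
(I+P)^{\otimes N}f=\sum_{v\in D^\perp}P^vf .
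\]
\end{lemma}

\begin{proof}
The left side is the sum of $P^vf$ over all $v\in\F_2^N$. By \eqref{signs},
$P^{v+w}f=(-1)^{v\cdot w}P^vf$ for $w\in D$. So each coset $v+D$ outside
$D^\perp$ contributes zero.
\end{proof}

\begin{proposition}\label{key}
If $f_0\in T$ is nonzero and fixed by $\sC_m$, then
$\langle f_0,t_D\rangle\neq0$ for some self-dual code $D$.
\end{proposition}

\begin{proof}
Choose a subset $D\subseteq\F_2^N$ which is maximal such that $f_0$ is not
orthogonal to $T_D$. (The empty set has this property.) Let $f$ be the
orthogonal projection of $f_0$ onto $T_D$, rescaled to length $1$. Since
$\sC_m$ preserves $T_D$, it fixes $f$. By maximality,
\begin{equation}\label{maximal}
f\perp T_{D\cup\{v\}}\qquad\text{for all } v\notin D .
\end{equation}
In particular, $D$ consists of exactly those $v$ for which every $P^v$ fixes
$f$. It contains the all-ones word $\1$, because $E\le\sC_m$. The second
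identity in \eqref{signs}, applied to $f$ with $\eta=-1$, gives $v\cdot w=0$
for all $v,w\in D$. The first identity then gives $v+w\in D$. So $D$ is a
self-orthogonal code.

To find its size, consider the function
\[
s(P)=\sum_{v\in D^\perp}\langle f,P^vf\rangle\qquad(P\in E).
\]
For $v\in D^\perp$, the projection $\Pi_v=|E|^{-1}\sum_{P\in E}P^v$ onto
$T_{\{v\}}$ commutes with $Q^w$ for all $Q\in E$ and $w\in D$, by
\eqref{signs}. Hence $\Pi_vf\in T_{D\cup\{v\}}$. Thus $\langle f,\Pi_vf\rangle$
is $0$ if $v\notin D$, by \eqref{maximal}, and it is $1$ if $v\in D$. Summing
over $v\in D^\perp$, we obtain
\begin{equation}\label{mean}
\frac1{|E|}\sum_{P\in E}s(P)=|D| .
\end{equation}
We now bound this mean from below.

(a) \emph{If $P^2=-I$ then $s(P)=2^k$.} Indeed, Lemma~\ref{binomial} gives
$s(P)=2^k\langle f,\tau_P^{\otimes N}f\rangle$, and $\tau_P$ fixes $f$.

(b) \emph{If $P^2=I$ then $s(P)\ge0$.} In this case $v\mapsto P^v$ is a
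representation of the additive group $D^\perp$, so $\sum_{v\in D^\perp}P^v$ is
a positive multiple of an orthogonal projection.

(c) \emph{The mean of $s$ on $A$ is at least $2^k$.} Each $v\in D^\perp$ has
even weight, since $\1\in D$. So by \eqref{action}, the mean of $P^ve_M$ over
$P\in A$ is $e_M$ if $Mv=0$, and is zero otherwise. Therefore
\[
\frac1{|A|}\sum_{P\in A}s(P)=\sum_M f_M^2\,|D_M^\perp| ,
\]
where $D_M$ is the code spanned by $D$ and the rows $r_1,\ldots,r_m$ of $M$.
Suppose $f_M\ne0$. Then $r_i\in D^\perp$ because $f\in T_D$, and
$r_i\cdot r_j=0$ because $d_{ij}$ fixes $f$ and multiplies $e_M$ by
$(-1)^{r_i\cdot r_j}$. So $D_M$ is self-orthogonal and $|D_M^\perp|\ge2^k$.
As $\sum_M f_M^2=1$, this proves (c).

Half of the elements of $E\setminus A$ have square $-I$, so by (a) and (b) the
mean of $s$ on $E\setminus A$ is at least $2^{k-1}$. With (c) and \eqref{mean}
this gives
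\[
|D|>2^{k-1}.
\]
A self-orthogonal code of length $2k$ with more than $2^{k-1}$ words is
self-dual. Thus $T_D=\R t_D$ by Lemma~\ref{line}, and
$\langle f_0,t_D\rangle\ne0$ by the choice of $D$.
\end{proof}

\begin{theorem}[Runge \cite{Run}]\label{real}
For all $m,k\ge1$, the polynomials $\cwe(C(m))$ of the binary self-dual codes
$C$ of length $2k$ span the homogeneous invariants of $\sC_m$ of degree $2k$.
If $m\ge k-1$, taking one code from each equivalence class gives a basis.
\end{theorem}

\begin{proof}
The tensors $t_C$ are invariant by Lemma~\ref{line}. By Proposition~\ref{key},
no nonzero invariant tensor is orthogonal to all of them. So they span the
invariant tensors. The map $\pi$ is equivariant and restricts to a bijection
from symmetric tensors to polynomials, so it maps the invariant tensors onto
the invariant polynomials. This proves the first assertion.

Equivalent codes have the same complete weight enumerator. Suppose $m\ge k-1$.
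Every self-dual code $C$ contains $\1$, so there is an $m\times N$ matrix $M$
whose rows together with $\1$ span $C$. For self-dual $C'$, the monomial
$\pi(e_M)$ occurs in $\cwe(C'(m))$ exactly when some permutation of the columns
puts all rows of $M$ in $C'$, that is, exactly when $C'$ is equivalent to $C$.
The enumerators of inequivalent codes are therefore linearly independent.
\end{proof}

\subsection*{Remarks}

(1) There are no nonzero invariants of odd degree, since $-I\in\sC_m$. So the
theorem accounts for the whole ring of invariants.

(2) Step (c) is the only place where the $d_{ij}$ are used, and it cannot be
omitted. For $m=2$ and $N=4$, the elements of $E$ and all the $\tau_P$ have
determinant $1$, so they fix the alternating tensor. That tensor is orthogonal
to every $t_C$, since each self-dual code of length $4$ is preserved by a
transposition.

\section{The complex Clifford group}

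In the complex case step (c) is not needed. Extend scalars to $\C$, use the
Hermitian inner product, and put $\widehat E=E\cup iE$. Its elements again
commute or anticommute, and have square $\pm I$.

\begin{definition}
The complex Clifford group $\sX_m$ is the group generated by the unitary
matrices $\tau_P=(I+P)/\sqrt2$, for $P\in\widehat E$ with $P^2=-I$.
\end{definition}

This agrees with the finite group $G=\langle\sC_m,\diag(i^{u_1})\rangle$ of
\cite{NRS}, \cite{Book}, which is an extension of
$\langle E,\zeta_8I\rangle$ by $Sp(2m,2)$, where $\zeta_8=(1+i)/\sqrt2$.
Indeed, each $\tau_P$ is either $\zeta_8^{\pm1}I$ or a $G$-conjugate of
$\zeta_8^{-1}\diag(i^{u_1})$, as $G$ is transitive on the nonscalar
$P\in\widehat E$ with $P^2=-I$. Conversely, $\tau_P^2=P$ and
$\tau_{iI}=\zeta_8I$, and the $\tau_P$ induce all the symplectic transvections,
which generate $Sp(2m,2)$ \cite[Chapter 8]{Tay}.

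\begin{theorem}[Runge \cite{Run}]\label{complex}
For all $m,N\ge1$, the polynomials $\cwe(C(m))$ of the binary doubly-even
self-dual codes $C$ of length $N$ span the homogeneous invariants of $\sX_m$ of
degree $N$. This space is zero unless $8$ divides $N$. If $m\ge N/2-1$, taking
one code from each equivalence class gives a basis.
\end{theorem}

\begin{proof}
Since $\zeta_8I\in\sX_m$, nonzero invariants require $8\mid N$. For odd $N$
there are no self-dual codes either, so let $N=2k$. Define $T_D$ with
$\widehat E$ in place of $E$. The computation in Lemma~\ref{elements} shows
that $\sX_m$ normalizes $\widehat E$, so it preserves $T_D$. As
$(iI)^v=i^{\wt(v)}$, the space $T_D$ is zero unless all weights in $D$ are
divisible by $4$, and in that case it is the complexification of the former
$T_D$. The identities \eqref{signs} and Lemma~\ref{binomial} hold for
$\widehat E$ with the same proofs.

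If $C$ is doubly-even and self-dual, then $T_C=\C t_C$. For $P^2=-I$,
Lemma~\ref{binomial} gives $(I+P)^{\otimes N}t_C=2^kt_C$. So $\sX_m$ fixes
$t_C$.

Now let $f_0\ne0$ be an invariant tensor, and define $D$, $f$ and $s$ as in
Proposition~\ref{key}, using $\widehat E$. That proof, up to and including (b),
applies word for word. Multiplication by $i$ interchanges the elements of
$\widehat E$ with square $I$ and those with square $-I$, so (a) applies to
exactly half of the group. On the other half $s\ge0$ by (b), and
$s(I)=|D^\perp|>0$. Hence \eqref{mean} gives $|D|>2^{k-1}$, and $D$ is
self-dual. It is doubly-even because $T_D\ne0$, and
$\langle f_0,t_D\rangle\ne0$. The spanning and basis assertions now follow
exactly as in Theorem~\ref{real}.
\end{proof}

\end{document}
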